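\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\def\pf{\noindent{\it Proof.} }
\def\ii{{\rm i}}
\numberwithin{equation}{section}
\renewcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}

\begin{document}
\begin{center}
{\Large\bf The Eulerian Distribution on Every Conjugacy\\[10pt] Class is Unimodal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm
{\small\noindent{\bf Abstract.}
Let $\Pi$ be a union of conjugacy classes of the symmetric group, and let $\Pi_k$ count its elements with $k$ descents. Guo and Zeng proved that $\Pi_k$ is unimodal in $k$ for involutions and for fixed-point free involutions. We prove unimodality whenever all elements of $\Pi$ have the same number of fixed points, and whenever membership in $\Pi$ depends only on the cycles of length at least $3$. This covers every conjugacy class, and the solutions of $\pi^d=1$ for every even $d$. We also show that, for involutions of $n$ letters, the log-concavity conjectured by Brenti fails at the first and last $(\kappa+o(1))\sqrt n$ places and holds at the others, where $\kappa\approx0.505$.}

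\section{Introduction}
A finite real sequence $(a_k)$ is {\it unimodal} if it weakly increases up to some index and weakly decreases afterwards. It is {\it log-concave at $k$} if $a_k^2\geq a_{k-1}a_{k+1}$. A {\it descent} of a permutation $\pi\in\mathfrak S_n$ is an index $i$ with $\pi(i)>\pi(i+1)$. For $\Pi\subseteq\mathfrak S_n$, let $\Pi_k$ be the number of elements of $\Pi$ with $k$ descents. The sequence $\Pi_0,\ldots,\Pi_{n-1}$ is the {\it Eulerian distribution} on $\Pi$.

Write $I_{n,k}$ and $J_{n,k}$ for these numbers when $\Pi$ is the set $\mathcal I_n$ of involutions and the set $\mathcal J_n$ of fixed-point free involutions, respectively. Strehl showed that $I_{n,k}=I_{n,n-1-k}$ and $J_{n,k}=J_{n,n-k}$ (see \cite{GZ}), and Guo and Zeng \cite{GZ} proved that both sequences are unimodal. Wang \cite{Wang} strengthened this to $\gamma$-positivity, with $n\geq18$ in the second case. Brenti had conjectured that $I_{n,k}$ is log-concave, but Barnabei, Bonetti and Silimbani \cite{BBS} disproved this.

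Less is known for other cycle types. The distribution on a conjugacy class is asymptotically normal, by work of Fulman \cite{Fulman} and of Kim and Lee \cite{KL}, and Kares \cite{Kares} proved that it has no internal zeros. For the set of all derangements, Fu, Lin and Zeng \cite{FLZ} proved unimodality and Alexandersson \cite{Alex} proved real-rootedness. Table~\ref{tab} lists some single classes. They generally lack the symmetry on which the arguments of \cite{GZ,Wang} rely.

\begin{table}[h]
\caption{The polynomials $\sum_k\Pi_kt^k$ for some classes of $\mathfrak S_6$.\label{tab}}
\begin{center}{\footnotesize
\begin{tabular}{|l|l||l|l|}\hline
type & polynomial & type & polynomial\\\hline
$6$ & $9t+53t^2+47t^3+11t^4$ & $2^3$ & $t+3t^2+7t^3+3t^4+t^5$\\\hline
$4\,2$ & $3t+33t^2+45t^3+9t^4$ & $2^21^2$ & $3t+15t^2+21t^3+6t^4$\\\hline
$3^2$ & $3t+15t^2+21t^3+t^4$ & $2\,1^4$ & $5t+10t^2$\\\hline
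\end{tabular}}
\end{center}
\end{table}

In this paper we prove that, for every $n$, the Eulerian distribution on a union $\Pi$ of conjugacy classes is unimodal in each of the following cases:
\begin{itemize}
\item membership in $\Pi$ depends only on the cycles of length at least $3$ (Theorem~\ref{thm:center}, which also locates the peak);
\item all elements of $\Pi$ have the same number of fixed points (Theorem~\ref{thm:fix}).
\end{itemize}
The sets $\mathcal I_n$ and $\mathcal J_n$ are the simplest instances of these two cases, and the theorems of Guo and Zeng form the initial step of our induction. Some hypothesis on $\Pi$ is necessary. For $I_{n,k}$ itself, we determine asymptotically the range of $k$ in which Brenti's conjecture is true (Theorem~\ref{thm:lc}).

For $\Pi\subseteq\mathfrak S_n$, define the polynomial $P_\Pi$ by
$$
\sum_{N\geq0}P_\Pi(N)t^N=\frac{\sum_k\Pi_kt^{k+1}}{(1-t)^{n+1}}.
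$$
We start from a formula that follows from the work of Gessel and Reutenauer \cite{GR}; see Fulman \cite{Fulman}. If $\Pi$ is the class with $m_i$ cycles of length $i$, then
\begin{equation}\label{eq:GR}
P_\Pi(z)=\prod_{i\geq1}\prod_{j=0}^{m_i-1}\frac{g_i(z)+ij}{i(j+1)},
\qquad g_i(z)=\sum_{d\mid i}\mu(i/d)z^d .
\end{equation}
Here $g_i(N)$ counts the primitive words of length $i$ on $N$ letters, so it is a nonnegative multiple of $i$ and is nondecreasing in $N$. Also $g_i(\pm1)=0$ for $i\geq3$.

In Section~2 we turn the factors of \eqref{eq:GR} into linear recurrences. Unimodality is proved in Section~3 and log-concavity is treated in Section~4. The last section gives a counterexample and some open problems.

\section{Linear recurrence formulas for adding a cycle}
A {\it vector of level $M$} is a real array $u=(u_{x,y})$, indexed by the integer pairs with $x+y=M$, which vanishes unless $x,y\geq1$. We say that $u$ {\it represents} the polynomial
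\begin{equation}\label{eq:rep}
P(z)=\sum_{x+y=M}u_{x,y}\binom{z+y-1}{M-1};\quad\text{equivalently,}\quad
\sum_{N\geq0}P(N)t^N=\frac{\sum u_{x,y}t^x}{(1-t)^M}.
\end{equation}
Thus the numbers $\Pi_k$ form the vector of level $n+1$ representing $P_\Pi$. The vector of level $n+2$ representing $P_\Pi$ has entries
\begin{equation}\label{eq:diff}
u_{k+1,n+1-k}=\Pi_k-\Pi_{k-1}\qquad(0\leq k\leq n),
\end{equation}
and we call it the {\it difference vector} of $\Pi$.

Define three operators, each raising the level by one:
\begin{gather*}
(Du)_{x,y}=xu_{x,y-1}+yu_{x-1,y},\\[5pt]
(Eu)_{x,y}=u_{x,y-1}-u_{x-1,y},\qquad (Fu)_{x,y}=u_{x,y-1}+u_{x-1,y}.
\end{gather*}
For a polynomial $g=\sum c_dz^d$ of degree $i$, put $[g]=\sum c_dE^{i-d}D^d$.

\begin{lem}\label{lem:rep}
Let $u$ be a vector of level $M$ representing $P$.
\begin{itemize}
\item[\rm(a)] The operators $D$ and $E$ commute, and $[g]u$ represents $gP$.
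\item[\rm(b)] We have $u_{1,M-1}=P(1)$. If $a\geq1$ and $P(-y)=0$ for $1\leq y<a$, then $u_{x,y}=0$ for $y<a$ and $u_{M-a,a}=(-1)^{M-1}P(-a)$.
\end{itemize}
\end{lem}
\pf On the series in \eqref{eq:rep}, $D$ acts as $t\,d/dt$ and $E$ acts as the identity. This gives (a). At $z=1$ only the term $x=1$ survives in \eqref{eq:rep}. At $z=-a$ the binomial coefficient is $0$ for $a<y<M$ and is $(-1)^{M-1}$ for $y=a$. Hence (b) follows by induction on $a$. \qed

With $X=x+a$ and $Y=y-a$, we have
\begin{align}
((D+aE)u)_{x,y}&=Xu_{x,y-1}+Yu_{x-1,y},\label{eq:one}\\[5pt]
((D+aE)^2u)_{x,y}&=X^2u_{x,y-2}+(2XY-X-Y)u_{x-1,y-1}+Y^2u_{x-2,y}.\label{eq:two}
\end{align}

By \eqref{eq:GR}, adding an $i$-cycle to a class that already has $j$ of them applies $[g_i+ij]$ to its difference vector, up to a positive factor. For $i\geq3$ and $j\geq1$, call $u$ {\it $(i,j)$-admissible} if its level is at least $ij+2$ and every nonzero entry $u_{x,y}$ has $x,y\geq2$ and, when $i$ is odd, $g_i(y)\geq ij$. Both $D$ and $E$ preserve admissibility.

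\begin{lem}\label{lem:pos}
Let $i\geq3$ and $j\geq1$.
\begin{itemize}
\item[\rm(a)] If $P\neq0$ is divisible by $\prod_{a<j}(g_i+ia)$, then the vector of level $\deg P+2$ representing $P$ is $(i,j)$-admissible.
\item[\rm(b)] If $u$ is $(i,j)$-admissible, then $([g_i+ij]u)_{x,y}$ is a linear combination of $u_{x,y-i},\ldots,u_{x-i,y}$ with nonnegative coefficients.
\end{itemize}
\end{lem}
\pf (a) We have $P(\pm1)=0$. If $i$ is odd, then $g_i$ is an odd function, so $P(-y)=0$ for every positive integer $y$ with $g_i(y)<ij$. Now apply Lemma~\ref{lem:rep}(b).

(b) Let $u_{a,b}\neq0$, where $(a,b)=(x-s,y-i+s)$. Its coefficient $W$ in $(D^iu)_{x,y}$ is a sum over the $\binom is$ lattice paths from $(a,b)$ to $(x,y)$. Each step is weighted by the coordinate that it leaves unchanged, so $W\geq\binom isa^{i-s}b^s$. In $E^rD^{i-r}$ the last $r$ weights, each at least $2$, are replaced by $\pm1$. Since $\sum_{1\leq d\leq i/2}2^{d-i}\leq1/2$, the coefficient of $u_{a,b}$ in $([g_i+ij]u)_{x,y}$ is at least
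$$
\binom is\Bigl(\tfrac12a^{i-s}b^s+(-1)^sij\Bigr).
$$
This is positive for even $s$. It is positive for $0<s<i$ because $\frac12a^{i-s}b^s\geq ab\geq a+b>ij$. Finally, if $s=i$ is odd, the coefficient is exactly $g_i(b)-ij\geq0$. \qed

\section{Unimodality of the sequences $\Pi_k$}
Call $u$ {\it centered} if $(y-x)u_{x,y}\geq0$ for all $x,y$. By \eqref{eq:diff}, the difference vector of $\Pi$ is centered exactly when
\begin{equation}\label{eq:peak}
\Pi_{k-1}\leq\Pi_k\quad\text{for }k<n/2,\qquad
\Pi_{k-1}\geq\Pi_k\quad\text{for }k>n/2.
\end{equation}
This implies unimodality and is preserved by sums. For the induction we need a stronger property. Put
$$
A=D+\tfrac12E,\qquad B=D-\tfrac12E,\qquad G=D^2-E^2.
$$
Call $u$ {\it robust} if its level is at least $3$, its entries sum to zero, and $A^aB^bu$ is centered for all $a,b\geq0$. Both $D$ and $E$ preserve a zero sum. Since $2D=A+B$, the operator $D$ preserves robustness. So does the {\it reflection} $u_{x,y}\mapsto-u_{y,x}$, which commutes with $D$ and anticommutes with $E$.

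\begin{lem}\label{lem:seed}
For $m\geq1$, the difference vectors of $\mathcal I_m$ and $\mathcal J_{2m}$ are robust.
\end{lem}
\pf In this proof we index the entries of a vector by $\delta=x-y$. Call $h$ {\it nested} if $h_\delta\geq h_{\delta'}$ whenever $|\delta|<|\delta'|$; this is a weak form of the spiral property in \cite{FLZ}. If $h$ is nested, then $h\geq0$ and $Eh$ is centered. By \cite{GZ}, the vectors formed by the numbers $I_{m,k}$ and $J_{2m,k}$ are unimodal, and symmetric about $\delta=0$ and $\delta=1$ respectively. Hence they are nested. It therefore suffices to show that $h'=(D+aE)h$ is nested whenever $h$ is nested and $|a|\leq1/2$.

By \eqref{eq:one}, $h'\geq0$. By symmetry we need only prove that $h'_{\pm s}\geq h'_{s+2}$ for $s\geq0$, and we may assume $h'_{s+2}\neq0$. Let $h'$ have level $L$. For $s\geq1$, \eqref{eq:one} gives $h'_s\geq Lh_{s+1}\geq h'_{s+2}$. For $s\geq0$, let $(x,y)$ be the position with $\delta=-s$. Then
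\begin{align*}
h'_{-s}&\geq(x+a)h_{s+1}+(y-a)h_{s+3}\\
&\geq(x-1-a)h_{s+1}+(y+1+a)h_{s+3}=h'_{s+2},
\end{align*}
as required. \qed

Write $|u|$ for the vector of absolute values, so that $|E^ru|\leq F^r|u|$ entrywise. The next two lemmas show that $D^ru$ dominates $F^r|u|$ when $u$ is robust. Set
$$
b_c=\frac{4c^2-2c-1}{8c}\geq\frac{c-1}2 .
$$

\begin{lem}\label{lem:mid}
Each of the following inequalities holds at the position $(c,c+1)$, for every robust vector $u$ of the appropriate level:
\begin{itemize}
\item[\rm(a)] $Du\geq\frac12F|u|$;
\item[\rm(b)] $D^2u\geq b_cF^2|u|$ and $Gu\geq\frac{c+1}2F^2|u|$;
\item[\rm(c)] $D^3u\geq\frac{2c-1}6b_cF^3|u|$ and $GDu\geq(2c-4)F^3|u|$.
\end{itemize}
\end{lem}
\pf (a) The inequality $Au\geq0$ at $(c,c+1)$ and its reflection give
\begin{equation}\label{eq:diag}
-u_{c-1,c+1}\leq u_{c,c}\leq-u_{c+1,c-1}.
\end{equation}
Hence $Du=cu_{c,c}+(c+1)u_{c-1,c+1}\geq\max(|u_{c,c}|,u_{c-1,c+1})$.

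(b) Let $p=-u_{c,c-1}$, $q=u_{c-1,c}$ and $s=u_{c-2,c+1}$. These are nonnegative, and $F^2|u|=p+2q+s$. By \eqref{eq:two}, the inequality $A^2u\geq0$ says that $p\leq s+\frac{4c-2}{2c+1}q$. So, for $0\leq b\leq b_c$,
\begin{align*}
D^2u-bF^2|u|&=-(c^2+b)p+(2c^2-1-2b)q+((c+1)^2-b)s\\
&\geq\frac{8c(b_c-b)}{2c+1}q+(2c+1-2b)s\geq(2c+1-2b)s .
\end{align*}
Taking $b=b_c$ gives the first inequality. Since $Gu=D^2u+F^2|u|-2s$, taking $b=(c-1)/2$ gives
\begin{equation}\label{eq:G}
Gu\geq\tfrac{c+1}2F^2|u|+c\,u_{c-2,c+1}.
\end{equation}

(c) Here $c\geq3$. Let $p=-u_{c,c-2}$, $m=u_{c-1,c-1}$, $q=u_{c-2,c}$ and $s=u_{c-3,c+1}$. Then $p,q,s\geq0$, and $-q\leq m\leq p$ by \eqref{eq:diag}. We have $F^3|u|=p+3|m|+3q+s$. Since $Du$ is centered,
$$
W:=F^2|Du|=cp+(c-1)m+(3c-2)q+(c+1)s .
$$
Applying (b) and \eqref{eq:G} to $Du$, we obtain
$$
D^3u\geq b_cW,\qquad GDu\geq\tfrac{c+1}2W+c(c-2)q .
$$
There are two cases.
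\begin{itemize}
\item If $m\geq0$, then $m\leq p$ gives $W\geq\frac{2c-1}4F^3|u|$. Both claims follow, because $(c+1)(2c-1)\geq8(2c-4)$.
\item If $m<0$, then $W\geq c(p+s)+(2c-1)q$ and $F^3|u|\leq p+s+6q$. Both claims follow, because $\frac12c(c+1)\geq2c-4$ and $\frac12(c+1)(2c-1)+c(c-2)\geq6(2c-4)$.\qed
\end{itemize}

For $1\leq x<y$ and $0\leq r\leq x+y-3$, let $K_r(x,y)$ be the supremum of the constants $K$ such that
$$
(D^ru)_{x,y}\geq K\,(F^r|u|)_{x,y}
$$
for every robust $u$ of level $x+y-r$. Put $K_r(0,y)=\infty$. By reflection, the same constants work for $|D^ru|$ at $(y,x)$. The definition of $D$ and Lemma~\ref{lem:mid}(b) give
\begin{align}
K_r(x,y)&\geq\min\{xK_{r-1}(x,y-1),\ yK_{r-1}(x-1,y)\}\quad(y\geq x+2),\label{eq:R1}\\[5pt]
K_r(c,c+1)&\geq b_c\min\{K_{r-2}(c-1,c),\ K_{r-2}(c-2,c+1)\}.\label{eq:R2}
\end{align}

\begin{lem}\label{lem:K}
The constants $K_r$ satisfy the following bounds.
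\begin{itemize}
\item[\rm(a)] $K_1(c,c+1)\geq1/2$, and $K_r(x,y)\geq1$ in all other cases.
\item[\rm(b)] If $r\geq1$ and $y\geq x+3$, then $K_r(x,y)\geq x$.
\item[\rm(c)] We have
$$
K_r(c,c+1)\geq\begin{cases}
(c-1)/2,&\text{if }r\geq2,\\
(c-1)(2c-1)/12,&\text{if }r=3,\\
(c-1)(c-2)/4,&\text{if }r\geq4,\\
\Lambda_c:=3(c-1)(c-2)/8,&\text{if }r\geq5\text{ and }c\geq6.
\end{cases}
$$
Moreover, $\Lambda_c\geq2c-9/2$ for $c\geq6$.
\item[\rm(d)] If $r\geq3$, $x\geq2$ and $y\geq x+2$, then $K_r(x,y)\geq\min\{x^r,x+y-5\}$.
\end{itemize}
\end{lem}
\pf (a) We use induction on $r$, the case $r=0$ being clear. The bound on $K_1(c,c+1)$ is Lemma~\ref{lem:mid}(a), and it arises only for $c\geq2$. So \eqref{eq:R1} settles the case $y\geq x+2$.

Now consider $(c,c+1)$ with $r\geq2$. If $c=2$, then $r=2$ and $u_{1,2}=-u_{2,1}$, so $D^2u$ and $F^2|u|$ both equal $3u_{1,2}$. If $c\geq3$, then $b_c\geq29/24$ and $\frac{2c-1}6b_c>1$. We then use Lemma~\ref{lem:mid} for $r=2,3$ and \eqref{eq:R2} for $r\geq4$.

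(b) This follows from (a) and \eqref{eq:R1}.

(c) The second line is Lemma~\ref{lem:mid}(c). The first follows from (a) when $c\leq3$, and from Lemma~\ref{lem:mid}, \eqref{eq:R2} and (a) when $c\geq4$. Substituting the first line and (b) into \eqref{eq:R2} gives the third. For $r\geq5$ and $c\geq6$, the second and third lines give $K_{r-2}(c-1,c)\geq\frac34(c-2)$, and \eqref{eq:R2} gives the fourth. Finally, $\Lambda_c-(2c-9/2)=(c-6)(3c-7)/8$.

(d) Put $k=y-x-1$ and $l=\min(k,r)$. Iterating \eqref{eq:R1}, we see that $K_r(x,y)$ is at least the smallest of the numbers
$$
x^a(y-a)K_{r-a-1}(x-1,y-a)\quad(0\leq a<l),\qquad x^lK_{r-l}(x,y-l).
$$
The number with $a=0$ is at least $y(x-1)\geq x+y-2$, by (b). Those with $a\geq1$ are at least $x^a+y-a\geq x+y-1$. The last number is at least $x^r$ if $r\leq k$. It is at least $x(x-1)/2\geq2x-3$ if $k=1$, and at least $x^k/2\geq2x+k-4$ if $2\leq k<r$. In these two cases the lower bound equals $x+y-5$. \qed

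We can now carry out the inductive step.

\begin{lem}\label{lem:step}
Let $u$ be robust and let $i\geq3$.
\begin{itemize}
\item[\rm(a)] The vector $[g_i/z]u$ is robust.
\item[\rm(b)] If $j\geq1$ and $u$ is $(i,j)$-admissible, then $[g_i+ij]u$ is robust.
\end{itemize}
\end{lem}
\pf Let $v$ be the vector in question and let $L$ be its level. The hypotheses pass from $u$ to $A^aB^bu$ and the operators commute, so it is enough to prove that $v$ is centered. Fix $1\leq x<y$ with $x+y=L$. We must show that $v_{x,y}\geq0\geq v_{y,x}$.

Put $j=0$ in case (a). The leading term of $v$ is $D^{i-1}u$ or $D^iu$, and it is centered. Every other term is a multiple of $E^rw$, where $w$ is robust and $D^rw$ is the leading term. Hence both signs are correct if
\begin{equation}\label{eq:goal}
\sum_{d\mid i,\ d<i}\frac{|\mu(i/d)|}{K_{i-d}(x,y)}+\frac{ij}{K_i(x,y)}\leq1,
\end{equation}
where the last term is omitted when $j=0$. The sum over $d$ has at most $i/2$ terms, and $i-d\geq i/2$ in each of them.

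(a) Here $L\geq i+2$. If $x=1$, then $v_{x,y}=v_{y,x}=0$ by Lemma~\ref{lem:rep}, so let $x\geq2$. If $i$ is a prime power, the sum has one nonzero term, with $i-d\geq2$, and Lemma~\ref{lem:K}(a) applies. Otherwise $i=6$ or $i\geq10$, and there are four cases.
\begin{itemize}
\item If $y\geq x+2$, each denominator is at least $\min\{2^{i/2},i-3\}\geq i/2$.
\item If $y=x+1$ and $i\geq10$, then $x\geq6$, and each denominator is at least $2x-9/2\geq i-7/2\geq i/2$.
\item If $y=x+1$, $i=6$ and $x\geq5$, then the three denominators $K_3,K_4,K_5$ are at least $3$.
\item If $(x,y)=(4,5)$ and $i=6$, we compute directly. The vector $u$ has level $4$ and represents $\alpha z(z+1)+\beta z(z-1)$ with $\alpha,\beta\geq0$. So $v$ is a nonnegative combination of $(D\pm E)w$, where $w$ is the difference vector of the $6$-cycles. By Table~\ref{tab}, $(w_{3,5},w_{4,4},w_{5,3})=(44,-6,-36)$, and \eqref{eq:one} gives $v_{4,5}\geq0\geq v_{5,4}$.
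\end{itemize}

(b) If $y-x>i$, the signs follow from Lemma~\ref{lem:pos}(b). So let $y-x\leq i$. Then
\begin{equation}\label{eq:ij}
ij\leq L-i-2\leq2x-2,\qquad x\geq3 .
\end{equation}

First suppose that $i\geq5$. We verify \eqref{eq:goal}.
\begin{itemize}
\item Let $y\geq x+2$. Since $L\leq4x-2\leq x^3$, every denominator is at least $L-5$ by Lemma~\ref{lem:K}(d). The numerators add up to at most $\lfloor i/2\rfloor+L-i-2\leq L-5$.
\item Let $y=x+1$, so that $ij\leq2x-1-i$ and $x\geq6$. By Lemma~\ref{lem:K}(c), the ratio $\Lambda_x/K_r$ is at most $9/4$ for $r=3$, at most $3/2$ for $r=4$, and at most $1$ for $r\geq5$. The value $r=3$ occurs only for $i=6$, and $r=4$ only for $i=5,6,8$.

Multiply the left side of \eqref{eq:goal} by $\Lambda_x$. If $i\neq6$, the sum over $d$ contributes at most $3/2$ for $i=5,8$ and at most $i/2$ otherwise, hence at most $i-7/2$. The total is then at most $2x-9/2\leq\Lambda_x$. If $i=6$, then $x\geq3j+4$, and the total is at most $19/4+6j\leq\frac94(3j+2)\leq\Lambda_x$.
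\end{itemize}

Now suppose that $i=3$ or $4$. Then $v=GD^{i-2}u+ijE^iu$. By reflection it suffices to prove, for every robust $u$, that $GD^{i-2}u\geq K\,F^i|u|$ at $(x,y)$ for some $K\geq ij$. By \eqref{eq:two}, every centered $w$ satisfies
\begin{equation}\label{eq:Goff}
(Gw)_{a,b}\geq(a^2-1)(F^2|w|)_{a,b}\qquad(1\leq a\leq b-3).
\end{equation}
In each of the following cases, \eqref{eq:ij} shows that $K\geq ij$.
\begin{itemize}
\item If $y\geq x+3$, then \eqref{eq:Goff} and Lemma~\ref{lem:K}(a) give $K=(x^2-1)/2\geq2x-2$.
\item If $y=x+2$, put $w=D^{i-3}u$, which has odd level. By Lemma~\ref{lem:mid}(b) and \eqref{eq:Goff},
$$
(DGw)_{x,y}=x(Gw)_{x,x+1}+y(Gw)_{x-1,x+2}\geq\tfrac12x(x+1)(F^3|w|)_{x,y}.
$$
So Lemma~\ref{lem:K}(a) gives $K=x(x+1)/4\geq2x-3$.
\item If $y=x+1$ and $i=3$, then Lemma~\ref{lem:mid}(c) gives $K=2x-4$.
\item If $y=x+1$ and $i=4$, then $x\geq2j+3$. Lemmas~\ref{lem:mid}(b) and~\ref{lem:K}(b,c) give $K=(x+1)(x-2)/4\geq(j+2)(2j+1)/2\geq4j$.
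\end{itemize}
Thus $v$ is centered in all cases. \qed

\begin{thm}\label{thm:center}
Let $\Pi$ be a union of conjugacy classes of $\mathfrak S_n$. Suppose that, whenever $\pi\in\Pi$ has at least two fixed points, $\Pi$ contains every permutation having the same cycles of length at least $3$ as $\pi$. Then the sequence $\Pi_0,\ldots,\Pi_{n-1}$ is unimodal, and its maximum is attained at $\lfloor(n-1)/2\rfloor$ or $\lceil(n-1)/2\rceil$.
\end{thm}
\pf The set $\Pi$ is a disjoint union of pieces of two kinds: classes with at most one fixed point, and sets of all permutations with prescribed $m_3,m_4,\ldots$. By \eqref{eq:GR}, the polynomial of a piece is a positive multiple of
$$
Q(z)\prod_{i\geq3}\prod_{j=0}^{m_i-1}(g_i(z)+ij),
$$
where $Q$ is $1$, $P_{\mathcal I_m}$, $P_{\mathcal J_{2m}}$ or $zP_{\mathcal J_{2m}}$ for some $m\geq1$. If $Q=1$, we write one factor $g_i$ as $z\cdot(g_i/z)$ and start from $Q=z=P_{\mathcal I_1}$ instead.

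The vector of level $\deg Q+2$ representing $Q$ is robust by Lemma~\ref{lem:seed}. Insert the remaining factors one at a time, for each $i$ in order of increasing $j$. By Lemmas~\ref{lem:pos}(a) and~\ref{lem:step}, and since $[g_i]=D[g_i/z]$, the vector remains robust. So the difference vector of each piece is centered. Summing over the pieces gives \eqref{eq:peak}. \qed

\begin{thm}\label{thm:fix}
Let $\Pi$ be a union of conjugacy classes of $\mathfrak S_n$ whose elements all have the same number of fixed points. Then the sequence $\Pi_0,\ldots,\Pi_{n-1}$ is unimodal.
\end{thm}
\pf Let $m$ be the number of fixed points; we may assume $m<n$. Deleting the fixed points gives a union $\Pi'$ of classes of derangements, and
$$
m!\,P_\Pi=z(z+1)\cdots(z+m-1)P_{\Pi'}.
$$
By Theorem~\ref{thm:center}, the difference vector $u$ of $\Pi'$ has the following property: for some $p$, its entries $u_{x,y}$ are nonnegative for $x\leq p$ and nonpositive for $x>p$.

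Apply $D+aE$ for $a=0,1,\ldots,m-1$ in turn. When $D+aE$ is applied, the current vector vanishes for $y<a$ by Lemma~\ref{lem:rep}(b). So every coefficient in \eqref{eq:one} that multiplies a nonzero entry is nonnegative. The new entries are therefore nonnegative for $x\leq p$ and nonpositive for $x\geq p+2$. Whatever the sign at $x=p+1$, the property persists. For the final vector it is the unimodality of $\Pi_k$. \qed

\begin{cor}\label{cor}
The Eulerian distribution is unimodal on each of the following subsets of $\mathfrak S_n$:
\begin{itemize}
\item any conjugacy class, and in particular the involutions with a given number of fixed points;
\item the permutations whose squares lie in a given union of conjugacy classes, and in particular the solutions of $\pi^d=1$ for even $d$;
\item the permutations whose cycle lengths all lie in a given set $S$, provided that $1\notin S$ or $2\in S$.
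\end{itemize}
\end{cor}

\section{Log-concavity of the sequence $I_{n,k}$}
Put $P_n=P_{\mathcal I_n}$ and $P_0=1$. Summing \eqref{eq:GR} gives
\begin{equation}\label{eq:gf}
\sum_{n\geq0}P_n(z)u^n=(1+u)^z(1-u^2)^{-z(z+1)/2}.
\end{equation}
Differentiating in $u$, as in \cite{GZ}, yields $nP_n=zP_{n-1}+(z^2+n-2)P_{n-2}$.

\begin{lem}\label{lem:zeros}
For $n\geq1$, the polynomial $P_n$ is a positive multiple of
$$
z^{n-2\lfloor n/2\rfloor}\prod_{j=1}^{\lfloor n/2\rfloor}(z^2+\beta_j),\qquad\text{where }0\leq\beta_j\leq n.
$$
\end{lem}
\pf The recurrence shows that $P_n(-z)=(-1)^nP_n(z)$. It remains to prove that $P_n(z)\neq0$ when $z^2\notin[-n,0]$. Put $w=z^{-2}$. By conjugation we may assume ${\rm Im}\,w\geq0$. Then $\theta_m=\arg(1+(m-2)w)$ is nondecreasing and lies in $[0,\pi)$ for $2\leq m\leq n$. The ratios $\rho_m=P_m/(zP_{m-1})$ satisfy $\rho_1=1$ and
$$
m\rho_m=1+(1+(m-2)w)/\rho_{m-1}.
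$$
By induction, $\rho_m\neq0$ and $0\leq\arg\rho_m\leq\theta_m$. \qed

The function $\omega(\xi)=\log(1+\xi)-2\xi/(1+\xi)$ has a unique positive zero $\xi_0\approx3.92$, at which it changes from negative to positive. Let $\kappa=\xi_0^{-1/2}\approx0.505$.

\begin{thm}\label{thm:lc}
For every $\varepsilon>0$ and all sufficiently large $n$,
\begin{align*}
I_{n,k}^2&<I_{n,k-1}I_{n,k+1}\qquad\text{if }1\leq k\leq(\kappa-\varepsilon)\sqrt n,\\[5pt]
I_{n,k}^2&>I_{n,k-1}I_{n,k+1}\qquad\text{if }(\kappa+\varepsilon)\sqrt n\leq k\leq(n-1)/2.
\end{align*}
The remaining values of $k$ are covered by the symmetry $k\mapsto n-1-k$.
\end{thm}
\pf Write $P=P_n$, $f=\log P$ and $h_N=I_{n,N-1}$. We need the sign of $\Delta_N=\log(h_{N-1}h_{N+1}/h_N^2)$ for $2\leq N\leq(n+1)/2$.

\smallskip
\noindent{\it Case 1: $N\leq n/\log^2n$.}
Lemma~\ref{lem:zeros} gives $|f'''(z)|\leq2n/z^3$ for $z>0$, and
\begin{equation}\label{eq:f}
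f'(z)\geq\frac{n}{2z},\qquad f''(z)\leq-\frac{n}{3z^2}\qquad(z\geq2\sqrt n).
\end{equation}
For $1\leq N\leq4\sqrt n$, put $T=N(N+1)/2$ and $\rho=(1+2T/n)^{-1/2}$. For integral $N$, \eqref{eq:gf} gives
$$
P(N)=\sum_{a\equiv n\ ({\rm mod}\ 2)}\binom Na R\Bigl(\frac{n-a}2\Bigr),
\qquad R(\xi)=\frac{\Gamma(T+\xi)}{\Gamma(T)\Gamma(1+\xi)}.
$$
On the range that occurs, $(\log R)'=\log(1+2T/n)+O(n^{-1/2})$. Hence $R((n-a)/2)\asymp\rho^aR(n/2)$. Since $\rho$ is bounded away from $0$, we obtain
\begin{equation}\label{eq:Phi}
f(N)=\Phi(N)+O(1),\qquad\Phi(N)=\log R(n/2)+N\log(1+\rho).
\end{equation}
As a function of real $N$, the term $N\log(1+\rho)$ has first derivative $O(1)$ and second derivative $O(n^{-1/2})$. Stirling's expansions for the derivatives of $\log\Gamma$ therefore give
\begin{equation}\label{eq:Phi2}
\Phi''(N)=\omega(n/N^2)+O(1/N).
\end{equation}

Next we compare $h_N$ with $P(N)$. Since $T$ increases by $N$ between $N-1$ and $N$, \eqref{eq:Phi} gives
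$$
f(N)-f(N-1)\geq N\log\Bigl(1+\frac n{2T}\Bigr)-O(1)\geq2\log n-O(1)
\qquad(2\leq N\leq4\sqrt n).
$$
By \eqref{eq:f}, the bound $2\log n-O(1)$ persists up to $N=2n/\log^2n$. From $P(N)=\sum_{j\geq0}\binom{n+j}nh_{N-j}$ we get $0\leq P(N)-h_N\leq(n+1)P(N-1)$. Thus
$$
\log h_N=f(N)+O(1/n)\qquad(1\leq N\leq2n/\log^2n).
$$
Fix a sufficiently small $\eta>0$. There are three ranges.
\begin{itemize}
\item If $N\leq\eta\sqrt n$, then $\Delta_N\geq\log(n/N^2)-O(1)>0$ by \eqref{eq:Phi} and \eqref{eq:Phi2}.
\item If $\eta\sqrt n\leq N\leq3\sqrt n$, put $l=\lfloor n^{1/4}\rfloor$. By the bound on $f'''$, both $\Delta_N$ and $(f(N+l)-2f(N)+f(N-l))/l^2$ equal $f''(N)+o(1)$. Evaluating the latter by \eqref{eq:Phi} and \eqref{eq:Phi2} gives $\Delta_N=\omega(n/N^2)+o(1)$, which has the required sign.
\item If $3\sqrt n\leq N\leq n/\log^2n$, then $\Delta_N\leq-n/(4N^2)+O(1/n)<0$ by \eqref{eq:f}.
\end{itemize}

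\noindent{\it Case 2: $n/\log^2n\leq N\leq(n+1)/2$.}
We use exponential tilting, as Odlyzko and Richmond \cite{OR} did for high convolutions. All limits below are uniform in $N$. Write $P(z)=C\sum_{r<n}c_rz^{n-r}$ with $c_0=1$, and set
$$
\phi(s)=\frac{1-e^{-s}}s,\qquad\Psi(s)=\sum_{r<n}c_r\frac{(n-r)!}{n!}s^r .
$$
The function $\xi\mapsto\sum_{0\leq j<\xi}(-1)^j\binom{n+1}jP(\xi-j)$ is continuous, is supported on $[0,n+1]$, and equals $h_N$ at $\xi=N$. Its Laplace transform is $Cn!\,\phi(s)^{n+1}\Psi(s)$, which is integrable on vertical lines.

Let $U$ be a random variable with density proportional to $e^{-\sigma u}$ on $[0,1]$, where $\sigma\geq0$ is chosen so that $U$ has mean $N/(n+1)$. Then $\sigma\leq(n+1)/N=O(\log^2n)$, and $v^2:=(n+1){\rm Var}\,U\asymp n/(1+\sigma)^2$. With $s=\sigma+\ii\theta$, put
$$
\chi(\theta)=e^{\ii N\theta}\Bigl(\frac{\phi(s)}{\phi(\sigma)}\Bigr)^{n+1}\frac{\Psi(s)}{\Psi(\sigma)},
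\qquad q_j=\int_{-\infty}^\infty e^{\ii j\theta}\chi(\theta)\,d\theta .
$$
By Laplace inversion, $q_j$ is $e^{-\sigma j}h_{N+j}$ times a positive constant independent of $j$. So we must prove that $q_0^2>q_1q_{-1}$.

By Lemma~\ref{lem:zeros}, the coefficients $c_r$ with odd $r$ vanish, and $0\leq c_{2m}\leq n^{2m}/(2^mm!)$. Since $n!/(n-r)!\geq(n/e)^r$, we have $1\leq\Psi(\tau)\leq e^{4\tau^2}$ for $\tau\geq0$. As $\log\Psi(\tau)$ is convex in $\log\tau$, it follows that $\tau\Psi'(\tau)/\Psi(\tau)\leq\log\Psi(e\tau)\leq30\tau^2$. Consequently
$$
|\Psi(s)|\leq\Psi(|s|)\leq e^{15\theta^2}\Psi(\sigma),\qquad
|\Psi(s)-\Psi(\sigma)|\leq30|\theta s|e^{15\theta^2}\Psi(\sigma).
$$
The variables $(1+\sigma)U$ have bounded third moments, and their variances are bounded away from $0$. Hence $\chi(\theta/v)\to e^{-\theta^2/2}$ for each fixed $\theta$.

To dominate the integrals, put $\gamma=\bigl(\sigma\sin(\theta/2)\bigr)^2/\bigl(\theta\sinh(\sigma/2)\bigr)^2$, extended by continuity. Then $1-\gamma$ is at least a positive constant times $\min(1,|s|^2)$, while $\sigma^2+\gamma\theta^2\leq(\sigma^2+4)\min(1,|s|^2)$. So, for an absolute constant $c>0$,
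$$
\Bigl|\frac{\phi(\sigma)}{\phi(s)}\Bigr|^2=1+\frac{(1-\gamma)\theta^2}{\sigma^2+\gamma\theta^2}\geq1+\frac{c\theta^2}{(1+\sigma)^2}.
$$
For large $n$ and $|\theta|\leq n^{1/4}$, this gives $|\chi(\theta)|\leq(1+c\theta^2/(1+\sigma)^2)^{-n/4}$. For $|\theta|>n^{1/4}$ we use $|\phi(s)|\leq2/|s|$, $\phi(\sigma)\geq1/(1+\sigma)$ and $\deg\Psi<n$ to get
$$
|\chi(\theta)|\leq(2+2\sigma)^{n+1}e^{4\sqrt n}n^{-(n-1)/4}\theta^{-2}\leq e^{-n}\theta^{-2}.
$$
After rescaling $\theta$ by $v$, dominated convergence gives
$$
vq_0\to\sqrt{2\pi},\qquad v^2(q_{\pm1}-q_0)\to0,\qquad v^3(2q_0-q_1-q_{-1})\to\sqrt{2\pi}.
$$
Therefore
$$
q_0^2-q_1q_{-1}=q_0(2q_0-q_1-q_{-1})-(q_1-q_0)(q_{-1}-q_0)\sim2\pi v^{-4},
$$
which is positive. \qed

\section{Further remarks and open problems}
The proof of Theorem~\ref{thm:fix} applies unchanged when the classes carry arbitrary nonnegative weights. The hypothesis on fixed points, however, cannot be dropped even without weights.

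Let $\Pi\subseteq\mathfrak S_{12}$ consist of $\mathcal J_{12}$ and all permutations with exactly $8$ fixed points. By \eqref{eq:GR}, the polynomial of the latter set vanishes at $-1,\ldots,-7$ and equals $1674$ at $-8$. By Lemma~\ref{lem:rep}(b), these permutations have at most four descents, and $1674$ of them have four. Since $J_{12,4}=897$, $J_{12,5}=2438$ and $J_{12,6}=3341$, we find
$$
\Pi_4=2571,\qquad\Pi_5=2438,\qquad\Pi_6=3341,
$$
so the sequence is not unimodal.

Corollary~\ref{cor} leaves one family of restrictions on cycle lengths undecided. It includes the equation $\pi^d=1$ for odd $d$.

\begin{prob}
Suppose that $1\in S$ and $2\notin S$. Is the Eulerian distribution unimodal on the permutations whose cycle lengths all lie in $S$?
\end{prob}

Theorem~\ref{thm:lc} is asymptotic, and it suggests an exact question.

\begin{prob}
Does $I_{n,k}^2-I_{n,k-1}I_{n,k+1}$ change sign at most once in the range $1\leq k\leq(n-1)/2$, for every $n$?
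\end{prob}

Finally, our methods do not settle Dilks's conjectured $q$-analogue of the $\gamma$-positivity for involutions (see \cite[Conjecture~5.2]{Wang}). Nor do they give the combinatorial interpretation of the $\gamma$-coefficients asked for in \cite{GZ}.

\end{document}
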